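\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\sm}{\setminus}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Pc}{{\mathcal P}}
\DeclareMathOperator{\rank}{rank}

\title{Rigidity of 2-Dimensional Frameworks with\\ Coincident Sets of Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guler and Jackson conjectured a characterisation of independence for 2-dimensional bar-joint frameworks in which a given set $T$ of vertices is coincident, and proved it when $|T|=3$. We prove their conjecture for all $T$ and characterise the corresponding rigid graphs. We also obtain a characterisation and a polynomial algorithm for two coincident sets of any size, and show that the problem for three sets is polynomially equivalent to deciding whether a symbolic determinant vanishes.
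\end{abstract}

\section{Introduction}

A 2-dimensional {\em framework} $(G,p)$ consists of a simple graph $G=(V,E)$ and a {\em realisation} $p:V\to\R^2$. We think of the edges as bars of fixed length, and call the framework {\em infinitesimally rigid} if the only velocities of the vertices which preserve these lengths to first order come from isometries of the plane. All {\em generic} realisations of $G$, meaning those whose coordinates are algebraically independent over $\rat$, behave in the same way, and $G$ is called {\em rigid} if they are infinitesimally rigid. By a theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{L}, a graph with $|V|\geq 2$ is rigid if and only if it has a spanning subgraph with $2|V|-3$ edges in which any $k\geq 2$ vertices induce at most $2k-3$ edges.

Inductive proofs of rigidity often place some vertices in special position, so it is useful to know which special positions destroy infinitesimal rigidity. Jackson and Jord\'an \cite{JJ} answered this question for three collinear vertices. Eftekhari et al.\ \cite{EJ} extended the answer to any number of vertices placed generically on a line, using a theorem of Jackson and Owen \cite{JO} on point-line frameworks. Coincident vertices were first considered by Fekete, Jord\'an and Kaszanitzky \cite{FJK}. Their result for one coincident pair has analogues on the cylinder \cite{JKN} and in normed planes \cite{DHN}, and such realisations play a central role in Cruickshank's recent proof that vertex splitting preserves global rigidity \cite{Cr}.

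Let $\Tc=(T_1,\ldots,T_k)$ be a list of pairwise disjoint, possibly empty, subsets of $V$. We say that $G$ is {\em $\Tc$-coincident rigid} if it has an infinitesimally rigid realisation which is constant on each $T_i$, and write $T$ for $\Tc$ when $\Tc=(T)$. Let $E(T)$ be the set of edges induced by $T$, and let $G/S$ be the simple graph obtained by identifying the vertices of $S$. The following theorem is due to Fekete, Jord\'an and Kaszanitzky for $|T|=2$, and to Guler and Jackson for $|T|=3$.

\begin{theorem}[\cite{FJK,GJ}]\label{thm:old}
Let $G=(V,E)$ be a graph, $T\subseteq V$ with $2\leq |T|\leq 3$, and $G'=G-E(T)$. Then $G$ is $T$-coincident rigid if and only if $G'/S$ is rigid for every non-empty $S\subseteq T$.
\end{theorem}

Guler and Jackson deduced this from a characterisation of the $T$-coincident rigidity matroid $\Rc_T(G)$ by a counting condition called strong $T$-sparsity (both are defined in Section \ref{sec:prelim}). They conjectured that this characterisation holds for all $T$ \cite[Conjecture 5.1]{GJ}. Our first result proves the conjecture and extends Theorem \ref{thm:old} to all $T$. For a partition $\Pc$ of $T$, let $G/\Pc$ be the simple graph obtained by identifying each part to a single vertex.

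\begin{theorem}\label{thm:one}
Let $G=(V,E)$ be a graph with $|V|\geq 2$, $T$ be a non-empty subset of $V$, and $G'=G-E(T)$.\\
(a) $E$ is independent in $\Rc_T(G)$ if and only if $G$ is strongly $T$-sparse.\\
(b) $G$ is $T$-coincident rigid if and only if $G'/\Pc$ is rigid for every partition $\Pc$ of $T$.
\end{theorem}

The partitions are needed: we will see that Theorem \ref{thm:old}, as stated, is false for $|T|=4$.

For two coincident sets, contractions no longer detect every obstruction, but there is still a combinatorial characterisation. For $F\subseteq E$, let $V(F)$ be the set of ends of edges in $F$ and put $G_F=(V(F),F)$. We write $c(H)$ for the number of components of a graph $H$.

\begin{theorem}\label{thm:two}
Let $G=(V,E)$ be a graph with $|V|\geq 2$, $T_1,T_2$ be disjoint subsets of $V$, and $E'=E\sm(E(T_1)\cup E(T_2))$. The following are equivalent, and can be tested in deterministic polynomial time.\\
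(a) $G$ is $(T_1,T_2)$-coincident rigid.\\
(b) There is a set $B\subseteq E'$ of size $2|V|-3$ such that every non-empty $F\subseteq B$ satisfies
\[
|F|\leq 2|V(F)|-1-c(G_F-T_1)-c(G_F-T_2).
\]
(c) There is a set $B\subseteq E'$ of size $2|V|-3$ such that, whichever edge of $B$ is doubled, the resulting multigraph on $V$ decomposes into two spanning trees, the first having all vertices of $T_1$ as leaves and the second having all vertices of $T_2$ as leaves.
\end{theorem}

When $T_1=T_2=\emptyset$, condition (c) is the tree characterisation of rigidity given by Lov\'asz and Yemini \cite{LY} and Recski \cite{Re}.

Our last result explains why we stop at two sets. A {\em linear matrix} is a matrix whose entries are polynomials of degree at most one with integer coefficients. {\em Edmonds' problem} \cite{Ed} asks whether the determinant of a given square linear matrix is a non-zero polynomial.

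\begin{theorem}\label{thm:three}
Deciding whether a graph is $(T_1,T_2,T_3)$-coincident rigid is equivalent to Edmonds' problem under polynomial time many-one reductions. This remains true for graphs with $|E|=2|V|-3$.
\end{theorem}

Finding a deterministic polynomial algorithm for Edmonds' problem is a long-standing open problem. By a result of Kabanets and Impagliazzo \cite{KI}, even polynomially checkable certificates for the vanishing of the determinant would imply superpolynomial lower bounds for Boolean circuits or arithmetic formulas. A good characterisation of rigidity with three coincident sets would supply such certificates.

The proofs of Theorems \ref{thm:one} and \ref{thm:two} do not use the inductive constructions of \cite{FJK,GJ}. Two points always lie on a line, so both theorems concern frameworks which are generic apart from some vertices on a line. In Section \ref{sec:line} we find the rank of such a framework for arbitrary positions of the vertices on the line. The main step shows how to combine a stress and an infinitesimal motion into a second stress.

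\section{Preliminaries}\label{sec:prelim}

Let $(G,p)$ be a framework and write $p_v=(x_v,y_v)$. The {\em rigidity matrix} $R(G,p)$ has a row for each edge $uv$, with $p_u-p_v$ in the two columns of $u$, $p_v-p_u$ in the two columns of $v$, and zeros elsewhere. A {\em motion} is a vector in its kernel, that is, a map $q:V\to\R^2$ with $\langle p_u-p_v,q_u-q_v\rangle=0$ for all $uv\in E$. A {\em stress} is a vector in its left kernel, that is, a map $\omega:E\to\R$ with
\[
\sum_{u:uv\in E}\omega_{uv}(p_v-p_u)=0\quad\mbox{for all }v\in V.
\]
If $|V|\geq 2$ then $\rank R(G,p)\leq 2|V|-3$, and we take equality as the formal definition of infinitesimal rigidity. A graph with one vertex is rigid.

Let $\Rc(G,p)$ be the row matroid of $R(G,p)$. If $Z(F)$ is the space of motions of $(G_F,p)$, then $F$ has rank $2|V(F)|-\dim Z(F)$. For a circuit $C$, the framework $(G_C,p)$ has a stress which is non-zero on every edge, and all its stresses are multiples of this one. In particular $G_C$ is connected.

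Among the realisations which are constant on each set of $\Tc$, those whose free coordinates are algebraically independent maximise the rank of every set of edges. They therefore all define the same matroid, the {\em $\Tc$-coincident rigidity matroid} $\Rc_\Tc(G)$. We denote its rank by $r_\Tc(G)$. When no coincidence is imposed we write $\Rc(G)$ and $r(G)$. Edges induced by a set $T_i$ give zero rows and so are loops of $\Rc_\Tc(G)$.

Suppose that $\Tc$ has at most three sets. We call a realisation {\em standard} if it places $T_1$, $T_2$ and $T_3$ at $(0,0)$, $(1,0)$ and $(0,1)$ respectively, and the coordinates of all other vertices are algebraically independent over $\rat$. Invertible affine maps preserve stresses and can move any three non-collinear points to these positions. Hence $\Rc(G,p)=\Rc_\Tc(G)$ for every standard $p$.

Now let $T$ be a non-empty set which induces no edges, $\Pc$ be a partition of $T$, and $p$ be a standard realisation for $T$. Let $\bar p$ be the realisation of $G/\Pc$ induced by $p$. The motions of $(G/\Pc,\bar p)$ correspond exactly to the motions of $(G,p)$ which are constant on each part of $\Pc$. Comparing dimensions, as in \cite{GJ}, gives
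\begin{equation}\label{eq:contract}
r_T(G)\leq \rank R(G/\Pc,\bar p)+2(|T|-|\Pc|)\leq r(G/\Pc)+2(|T|-|\Pc|).
\end{equation}

Following \cite{GJ}, we say that $G$ is {\em $S$-sparse}, for a non-empty $S\subseteq V$, if
\begin{itemize}
\item $S$ induces no edges, and each $Y\subseteq V$ with $|Y|\geq 2$ induces at most $2|Y|-3$ edges;
\item whenever $k\geq 1$ and $H_1,\ldots,H_k\subseteq V$ properly contain $S$, we have
\begin{equation}\label{eq:sparse}
|E(H_1)\cup\cdots\cup E(H_k)|\leq\sum_{i=1}^k(2|H_i\sm S|-1)+2(|S|-1).
\end{equation}
\end{itemize}
It is {\em strongly $T$-sparse} if it is $S$-sparse for every non-empty $S\subseteq T$.

We need two standard facts about matroids. The first is that the ground set of a matroid is partitioned into {\em components}, whose ranks sum to the rank of the matroid, and that any two elements of a component lie in a circuit contained in that component \cite[Chapter 4]{Ox}. The second is the matroid partition theorem, see \cite[Chapter 42]{Sch}.

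\begin{theorem}\label{thm:partition}
Let $M_1,M_2$ be matroids on $E$ with rank functions $\rho_1,\rho_2$. Then $E$ can be partitioned into an independent set of $M_1$ and an independent set of $M_2$ if and only if $|F|\leq\rho_1(F)+\rho_2(F)$ for all $F\subseteq E$. This can be decided in polynomial time, given independence oracles for $M_1$ and $M_2$.
\end{theorem}

\section{Frameworks with vertices on a line}\label{sec:line}

Let $X\subseteq V$. We say that $(G,p)$ is {\em $X$-axial} if
\begin{itemize}
\item $y_t=0$ for all $t\in X$, and $p_u\neq p_v$ for all $uv\in E$;
\item the coordinates of the vertices in $V\sm X$ are algebraically independent over the field $\mathbb K=\rat(x_t:t\in X)$.
\end{itemize}
The numbers $x_t$, $t\in X$, need not be generic or distinct. We assume throughout this section that $(G,p)$ is $X$-axial.

\subsection{Motions of circuits}

Our first lemma is a differentiation argument of a kind which goes back to Connelly \cite{Co}. A version for one coincident pair is used in \cite{Cr}.

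\begin{lemma}\label{lem:diff}
Let $C$ be a circuit of $\Rc(G,p)$, $\omega$ be a stress of $(G_C,p)$ and $q\in Z(C)$. Then $\sum_{u:uv\in C}\omega_{uv}(q_v-q_u)=0$ for all $v\in V(C)\sm X$.
\end{lemma}
\begin{proof}
Keep the positions of $X$ fixed. Each $|C|\times|C|$ minor of the rigidity matrix of $G_C$ is then a polynomial over $\mathbb K$ in the other coordinates. It vanishes at $p$, and so it vanishes identically.

Choose $h:V(C)\to\R^2$ which is zero except at $v$. By the previous paragraph, the rows of $R(G_C,p+sh)=R(G_C,p)+sR(G_C,h)$ are dependent for all $s\in\R$. Fix $e\in C$. The rows indexed by $C-e$ are independent for $s$ near zero, so Cramer's rule gives a stress $\omega(s)$ of $(G_C,p+sh)$ which is differentiable in $s$ and has $\omega(0)=\omega$. Differentiating $\omega(s)^{\top}R(G_C,p+sh)q=0$ at $s=0$, and using $R(G_C,p)q=0$, we obtain
\[
0=\omega^{\top}R(G_C,h)q=\Big\langle h_v,\sum_{u:uv\in C}\omega_{uv}(q_v-q_u)\Big\rangle.
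\]
The lemma follows since $h_v$ is arbitrary.
\end{proof}

Let $F\subseteq E$ and $q\in Z(F)$, and write $q_v=(\xi_v,\eta_v)$. Put $J(x,y)=(-y,x)$. For each $e=uv\in F$ we have $p_u\neq p_v$, so there is a unique $\theta_e\in\R$ with $q_v-q_u=\theta_eJ(p_v-p_u)$. The vector $q_v-\theta_eJp_v$ is the same for both ends of $e$, and we denote it by $(\alpha_e,\beta_e)$. Thus
\begin{equation}\label{eq:edge}
\xi_v=\alpha_e-\theta_ey_v\quad\mbox{and}\quad \eta_v=\beta_e+\theta_ex_v\quad\mbox{for each end $v$ of $e$.}
\end{equation}
Geometrically, $q$ moves $e$ by a unique infinitesimal isometry of the plane, and $\alpha_e$ is the horizontal velocity which this isometry gives to every point of the $x$-axis. The use of $\alpha_e$ is suggested by the transformation in \cite{EJ} which sends a line of vertices to infinity.

\begin{lemma}\label{lem:key}
Let $C$ be a circuit of $\Rc(G,p)$ and $q\in Z(C)$. Then $\alpha_e$ takes the same value for all $e\in C$.
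\end{lemma}
\begin{proof}
Let $\omega$ be a non-zero stress of $(G_C,p)$. We will show that $(\alpha_e\omega_e)_{e\in C}$ is also a stress. Choose $v\in V(C)$. By (\ref{eq:edge}), $\alpha_{uv}=\xi_v+\theta_{uv}y_v$ for each $uv\in C$. Summing over these edges gives
\begin{align*}
\sum_u\alpha_{uv}\omega_{uv}(p_v-p_u)
&=\xi_v\sum_u\omega_{uv}(p_v-p_u)+y_v\sum_u\omega_{uv}\theta_{uv}(p_v-p_u)\\
&=y_v\,J^{-1}\sum_u\omega_{uv}(q_v-q_u).
\end{align*}
The last expression is zero when $v\in X$ because $y_v=0$, and when $v\notin X$ by Lemma \ref{lem:diff}. Hence $(\alpha_e\omega_e)_{e\in C}$ is a stress, and so is a multiple of $\omega$. Since $\omega$ is non-zero on every edge of $C$, $\alpha_e$ is constant.
\end{proof}

\subsection{The rank function}

For a non-empty $F\subseteq E$, let $N(F)$ be the vector space whose elements consist of a real number $\eta_t$ for each $t\in X\cap V(F)$ and an affine function $\varphi_K:\R\to\R$ for each component $K$ of $G_F-X$, subject to
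\[
\eta_t=\varphi_K(x_t)\quad\mbox{whenever an edge of $F$ joins $t$ to $K$.}
\]
Put $f(F)=2|V(F)|-1-\dim N(F)$. This number does not depend on the positions of the vertices outside $X$.

\begin{theorem}\label{thm:line}
Let $(G,p)$ be an $X$-axial framework.\\
(a) Every circuit $C$ of $\Rc(G,p)$ has $|C|=f(C)+1$. A set $I\subseteq E$ is independent if and only if $|F|\leq f(F)$ for all non-empty $F\subseteq I$.\\
(b) $\rank R(G,p)=\min\sum_{i}f(F_i)$, where the minimum is over all partitions of $E$ into non-empty sets $F_i$.
\end{theorem}
\begin{proof}
For a non-empty $F\subseteq E$, let $Z_0(F)$ be the space of all $q\in Z(F)$ with $\alpha_e=0$ for every $e\in F$.

\begin{claim}\label{clm:iso}
$\dim Z_0(F)=\dim N(F)$.
\end{claim}
\begin{proof}[Proof of Claim]
Given an element of $N(F)$, write $\varphi_K(x)=\beta_K+\theta_Kx$. Put $q_t=(0,\eta_t)$ for $t\in X\cap V(F)$, and $q_v=(-\theta_Ky_v,\beta_K+\theta_Kx_v)$ for $v\in V(K)$. Each edge $e\in F$ with an end in $K$ satisfies (\ref{eq:edge}) with $(\alpha_e,\beta_e,\theta_e)=(0,\beta_K,\theta_K)$. Each edge $e\in F$ with both ends in $X$ is horizontal and its ends move vertically, so its constraint holds and $\alpha_e=0$. Hence $q\in Z_0(F)$. This linear map $N(F)\to Z_0(F)$ is injective since $y_v\neq 0$ for all $v\notin X$.

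To see that it is surjective, let $q\in Z_0(F)$. Then (\ref{eq:edge}) gives $\xi_t=0$ for all $t\in X\cap V(F)$. For $v\in V(F)\sm X$ it gives $\theta_e=-\xi_v/y_v$ and $\beta_e=\eta_v-\theta_ex_v$ for every $e\in F$ incident with $v$. Thus all edges of $F$ with an end in a given component $K$ have the same pair $(\beta_e,\theta_e)$, and we put $\varphi_K(x)=\beta_e+\theta_ex$. By (\ref{eq:edge}), these functions and the numbers $\eta_t$ form an element of $N(F)$ which is mapped to $q$.
\end{proof}

The unit horizontal translation is a motion with $\alpha_e=1$ for all $e\in F$. Hence $\dim Z(F)\geq\dim N(F)+1$, and the rank of $F$ is at most $f(F)$. Equality holds if $\alpha_e$ is constant on $F$ for every $q\in Z(F)$, since $Z(F)$ is then spanned by $Z_0(F)$ and this translation. By Lemma \ref{lem:key}, this is the case when $F$ is a circuit. It is also the case when $F$ is a component of $\Rc(G,p)$, since any two edges of $F$ lie in a circuit $C\subseteq F$ and each $q\in Z(F)$ restricts to an element of $Z(C)$.

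Part (a) follows from the upper bound on the rank and the equality for circuits. In (b), subadditivity shows that the rank is at most $\sum_if(F_i)$ for every partition, and the partition into components gives equality.
\end{proof}

The formula in (b) has the form of a Dilworth truncation, as do the rank formulae of \cite{LY} and \cite{JO} for generic positions.

\section{Coincident rigidity}\label{sec:main}

When $X$ occupies at most two points, the function $f$ can be read off from the graph.

\begin{theorem}\label{thm:count}
Let $G=(V,E)$ be a graph and $T_1,T_2$ be disjoint, possibly empty, subsets of $V$, neither of which induces an edge. Then the conclusions of Theorem \ref{thm:line} hold for $\Rc_{(T_1,T_2)}(G)$ with
\[
f(F)=2|V(F)|-1-c(G_F-T_1)-c(G_F-T_2).
\]
\end{theorem}
\begin{proof}
A standard realisation is $X$-axial for $X=T_1\cup T_2$, with $x_t=0$ on $T_1$ and $x_t=1$ on $T_2$. An affine function $\varphi_K$ is given by the two independent values $\varphi_K(0)$ and $\varphi_K(1)$. The equations defining $N(F)$ therefore split into two systems with no common unknown. The first involves the values $\varphi_K(0)$ and the $\eta_t$ with $t\in T_1$, and its solutions are the functions on $V(F)\sm T_2$ which are constant on each component of $G_F-T_2$. In the same way, the solutions of the second are the functions on $V(F)\sm T_1$ which are constant on each component of $G_F-T_1$. Hence $\dim N(F)=c(G_F-T_1)+c(G_F-T_2)$.
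\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

We begin with (a). Necessity is due to Guler and Jackson \cite[Lemma 3.1]{GJ}, and we recall the argument. If $E$ is independent in $\Rc_T(G)$ then $T$ induces no edges, and $E$ is independent in $\Rc(G)$ and in $\Rc_S(G)$ for each non-empty $S\subseteq T$. This gives the first condition for $S$-sparsity. For the second, let $L$ be the union of the subgraphs induced by $H_1,\ldots,H_k$. Then $|E(L)|=r_S(L)\leq r(L/S)+2(|S|-1)$ by (\ref{eq:contract}). Since $L/S$ is a union of $k$ graphs, the $i$th of which has $|H_i\sm S|+1$ vertices, we have $r(L/S)\leq\sum_i(2|H_i\sm S|-1)$ and (\ref{eq:sparse}) follows.

For sufficiency, suppose that $G$ is strongly $T$-sparse and that $\Rc_T(G)$ has a circuit $C$. Put $S=T\cap V(C)$ and let $K_1,\ldots,K_k$ be the components of $G_C-T$. Since $T$ induces no edges, $k\geq 1$. Since $G_C$ is connected, Theorem \ref{thm:count} with $(T_1,T_2)=(T,\emptyset)$ gives
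\[
|C|=2|V(C)|-1-k.
\]
If $S=\emptyset$ then $k=1$ and $V(C)$ induces more than $2|V(C)|-3$ edges, a contradiction. Otherwise put $H_i=S\cup V(K_i)$. Each edge of $C$ is induced by some $H_i$, while the right hand side of (\ref{eq:sparse}) equals $2|V(C)|-2-k$. This contradicts $S$-sparsity and proves (a).

We deduce (b) from the following rank formula.

\begin{theorem}\label{thm:rank}
Let $G=(V,E)$ be a graph, $T$ be a non-empty subset of $V$, and $G'=G-E(T)$. Then
\[
r_T(G)=\min\{r(G'/\Pc)+2(|T|-|\Pc|):\Pc\mbox{ is a partition of }T\}.
\]
\end{theorem}
\begin{proof}
Edges in $E(T)$ are loops of $\Rc_T(G)$, so we may assume that $G=G'$. By (\ref{eq:contract}) it suffices to find one partition which gives equality. Let $p$ be a standard realisation, and place $s,t\in T$ in the same part of $\Pc$ if and only if $q_s=q_t$ for every motion $q$ of $(G,p)$. Let $\bar G=G/\Pc$, let $\bar T$ be the set of its vertices which correspond to the parts, and let $\bar p$ be the induced realisation. Then $\bar p$ is standard for $\bar T$. Every motion of $(G,p)$ is constant on the parts, so
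\[
r_T(G)=r_{\bar T}(\bar G)+2(|T|-|\Pc|).
\]
Moreover, any two vertices of $\bar T$ have different velocities in some motion of $(\bar G,\bar p)$.

Let $C$ be a circuit of $\Rc_{\bar T}(\bar G)$ and $q$ be a motion of $(\bar G,\bar p)$. By (\ref{eq:edge}) and Lemma \ref{lem:key}, the first coordinate of $q$ is constant on $\bar T\cap V(C)$. Interchanging the two coordinates in both $\bar p$ and $q$ gives another standard realisation and one of its motions, so the second coordinate of $q$ is also constant on $\bar T\cap V(C)$. Since $q$ is arbitrary, $|\bar T\cap V(C)|\leq 1$. Thus no coincidence is imposed on $V(C)$, and $C$ is dependent in $\Rc(\bar G)$. It follows that every independent set of $\Rc(\bar G)$ is independent in $\Rc_{\bar T}(\bar G)$. Hence $r_{\bar T}(\bar G)=r(\bar G)$, as required.
\end{proof}

The graph $G'/\Pc$ has $|V|-|T|+|\Pc|$ vertices. Theorem \ref{thm:rank} therefore implies that $r_T(G)=2|V|-3$ if and only if $r(G'/\Pc)\geq 2|V(G'/\Pc)|-3$ for all $\Pc$. This is (b). \qed

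\medskip
The following example shows that contracting one subset of $T$ at a time is not enough when $|T|=4$. Construct $G$ from a 6-cycle $a_1b_1a_2b_2a_3b_3$ by adding vertices $s,s'$ adjacent to every $a_i$ and vertices $t,t'$ adjacent to every $b_i$. Let $T=\{s,s',t,t'\}$. Contracting both $\{s,s'\}$ and $\{t,t'\}$ gives the cube, which has 8 vertices and only 12 edges. Hence $G$ is not $T$-coincident rigid.

On the other hand, $G/S$ is rigid for every non-empty $S\subseteq T$. The cube is planar and bipartite, so any $k\geq 3$ of its vertices induce at most $2k-4$ edges. The graph $G/\{s,s'\}$ is the cube with an extra vertex of degree three, so it has 9 vertices and 15 edges and is rigid by the theorem of Pollaczek-Geiringer and Laman. The same holds for $G/\{t,t'\}$, and $G$ is obtained from this graph by adding a further vertex of degree three. Finally, if $S$ meets both pairs, then $G/S$ is a wheel with at most two extra vertices, each joined to three vertices of the rim.

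\subsection{Proof of Theorem \ref{thm:two}}

The edges outside $E'$ are loops of $\Rc_{(T_1,T_2)}(G)$, so we may assume that $E=E'$. The equivalence of (a) and (b) is then immediate from Theorem \ref{thm:count}.

For $i=1,2$, let $M_i$ be the matroid on $E$ whose independent sets are the forests in which each vertex of $T_i$ has degree at most one. As $T_i$ induces no edges, $M_i$ is the direct sum of the cycle matroid of $G-T_i$ and, for each non-isolated $t\in T_i$, a uniform matroid of rank one on the edges at $t$. Its rank function is therefore
\[
\rho_i(F)=\big(|V(F)\sm T_i|-c(G_F-T_i)\big)+|V(F)\cap T_i|=|V(F)|-c(G_F-T_i).
\]
By Theorem \ref{thm:count}, a set $I\subseteq E$ is independent in $\Rc_{(T_1,T_2)}(G)$ if and only if $|F|+1\leq\rho_1(F)+\rho_2(F)$ for all non-empty $F\subseteq I$. Doubling an edge adds a parallel element to each $M_i$. Hence, by Theorem \ref{thm:partition}, $I$ is independent if and only if, whichever edge of $I$ is doubled, the result can be partitioned into an independent set of $M_1$ and an independent set of $M_2$.

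If $|I|=2|V|-3$, the two forests in such a partition have $2|V|-2$ edges in total, so both are spanning trees. This shows that (b) and (c) are equivalent. It also shows that the independence of any $I$ can be tested by $|I|$ calls to the matroid partition algorithm. The greedy algorithm then computes $r_{(T_1,T_2)}(G)$ in polynomial time. \qed

\medskip
There is no analogue of Theorem \ref{thm:one}(b) for two sets, even when both have size two. Let $G$ be the prism with triangles $sta$ and $s't'b$ and further edges $st'$, $s't$ and $ab$. Put $T_1=\{s,s'\}$ and $T_2=\{t,t'\}$. Then $G$ is rigid, contracting either set gives the cone over a path, and contracting both gives $K_4$. However $|E|=2|V|-3$ and the 4-cycle $sts't'$ violates the inequality in Theorem \ref{thm:two}(b), so $G$ is not $(T_1,T_2)$-coincident rigid.

\subsection{Proof of Theorem \ref{thm:three}}

We first reduce coincident rigidity to Edmonds' problem. Let $R$ be the rigidity matrix of $G$, with the free coordinates of a $\Tc$-coincident realisation regarded as indeterminates. We may assume that $|V|\geq 2$ and $|E|\geq\rho:=2|V|-3$. Let $Y$ and $Y'$ be matrices of new indeterminates, of sizes $|E|\times(|E|-\rho)$ and $3\times 2|V|$, and consider the square linear matrix
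\[
\begin{pmatrix}R&Y\\ Y'&0\end{pmatrix}.
\]
If $\rank R<\rho$, its rank is less than $\rho+(|E|-\rho)+3$ and it is singular. If $R$ has a non-zero $\rho\times\rho$ minor, we may specialise the columns of $Y$ and the rows of $Y'$ to the unit vectors of the rows and columns missed by this minor. The determinant then equals the minor up to sign. So the matrix is non-singular if and only if $G$ is $\Tc$-coincident rigid.

The reverse reduction is the case $m=n$ of the following result, which also shows that the row matroid of every linear matrix is a minor of some $\Rc_{(T_1,T_2,T_3)}(G)$.

\begin{theorem}\label{thm:universal}
Given an $m\times n$ linear matrix $A$, we can construct in polynomial time a graph $G=(V,E_0\cup\{e_1,\ldots,e_m\})$ and a list $\Tc=(T_1,T_2,T_3)$ such that $|E_0|=2|V|-3-n$ and, for every $I\subseteq\{1,\ldots,m\}$, the rank of $E_0\cup\{e_i:i\in I\}$ in $\Rc_\Tc(G)$ is $|E_0|+\rank A_I$. Here $A_I$ consists of the rows of $A$ indexed by $I$.
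\end{theorem}
\begin{proof}
We encode arithmetic by incidences, in the spirit of von Staudt's constructions. Let $\mu_1,\ldots,\mu_k$ be the indeterminates in $A$. A {\em model} of $A$ is a homogeneous linear system, over a field of rational functions in these and possibly further indeterminates, such that
\begin{itemize}
\item it has exactly $n$ more unknowns than equations, and the unknowns include $u_1,\ldots,u_{n+m}$;
\item each choice of $u_1,\ldots,u_n$ extends to a unique solution, and this solution has $(u_{n+1},\ldots,u_{n+m})^\top=A(u_1,\ldots,u_n)^\top$.
\end{itemize}
The symbol $u_0$ will denote the constant $0$.

\begin{claim}\label{clm:model}
We can construct in polynomial time a model of $A$ with indeterminates $\mu_1,\ldots,\mu_L$ and unknowns $u_1,\ldots,u_N,\gamma_1,\ldots,\gamma_L$, in which every equation has the form
\begin{equation}\label{eq:affine}
u_j=\mu_lu_i+\gamma_l\qquad(0\leq i,j\leq N,\ 1\leq l\leq L).
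\end{equation}
\end{claim}
\begin{proof}[Proof of Claim]
The entries of $A(u_1,\ldots,u_n)^\top$ can be computed from $u_0,\ldots,u_n$ by polynomially many additions, subtractions and multiplications by an indeterminate, using repeated doubling for the integer coefficients. Introduce a new unknown and a defining equation for each operation, and finish by copying the results to $u_{n+1},\ldots,u_{n+m}$. This gives a model in which every equation has one of the forms
\[
u_j=\mu_lu_i\qquad\mbox{or}\qquad u_a-u_b=u_c-u_d,
\]
where indices may be repeated or zero.

Let $\mu=\mu_{k+1}$ be a new indeterminate. For $1\leq l\leq k+1$, add an unknown $\gamma_l$ and the equation $u_0=\mu_lu_0+\gamma_l$, which forces $\gamma_l=0$. Multiplication by any of $\mu_1,\ldots,\mu_{k+1}$ can now be written in the form (\ref{eq:affine}).

For each equation $u_a-u_b=u_c-u_d$, take a new indeterminate $\mu_l$ and a new unknown $\gamma_l$, put $\psi(w)=\mu_lw+\gamma_l$, and replace the equation by
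\[
\mu\,\psi(u_b)=\psi(\mu u_a)\qquad\mbox{and}\qquad\mu\,\psi(u_d)=\psi(\mu u_c).
\]
These say that $(\mu-1)\gamma_l$ is equal to both $\mu\mu_l(u_a-u_b)$ and $\mu\mu_l(u_c-u_d)$. So they are equivalent to the old equation together with a determination of $\gamma_l$, and we still have a model. Finally, replace the first of these two equations by
\[
w_1=\psi(u_b),\qquad w_2=\mu w_1,\qquad w_3=\mu u_a,\qquad w_2=\psi(w_3),
\]
where $w_1,w_2,w_3$ are new unknowns which we include among the $u_i$, and treat the second in the same way. Each such replacement adds three uniquely determined unknowns and increases the number of equations by three. All equations can now be written in the form (\ref{eq:affine}).
\end{proof}

Let $M=N+L-n$ be the number of equations in this model. Form a list consisting of the triple $(i,j,l)$ for each equation (\ref{eq:affine}), and the triples $(i,i,0)$ for $0\leq i\leq N$. Put
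\[
T_2=\{a_0,\ldots,a_N\},\quad T_3=\{b_0,\ldots,b_N\},\quad W=T_2\cup T_3\cup\{v_0,\ldots,v_L\}.
\]
For each triple $(i,j,l)$ in the list, take a new vertex adjacent to $a_i$, $b_j$ and $v_l$. Let $T_1$ be the set of these vertices and let $o\in T_1$ be the vertex for $(0,0,0)$. Add one more vertex $g$, adjacent to $o$ and to all of $W$. This defines $G_0=(V,E_0)$. We have $|V|=|T_1|+|W|+1$ and $|E_0|=3|T_1|+|W|+1$, so
\[
2|V|-3-|E_0|=|W|-|T_1|-2=(2N+L+3)-(N+1+M)-2=n.
\]
We obtain $G$ by adding the edges $e_i=oa_{n+i}$ for $1\leq i\leq m$.

Let $p$ be a standard realisation, write $p_{v_l}=(x_l,y_l)$, and put $s_l=-x_l/y_l$. The numbers $s_l/s_0$, $1\leq l\leq L$, are algebraically independent, so we may identify $\mu_l$ with $s_l/s_0$. Since $og$ is an edge of non-zero length, each motion of $(G_0,p)$ is uniquely the sum of an infinitesimal isometry and a motion $q$ with $q_o=q_g=0$. We determine the motions of the second kind.

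For $w\in W$, the vectors $p_w$ and $p_w-p_g$ are linearly independent. Hence the velocities $q_w$ allowed by the edge $gw$ are parametrised by the number $\sigma(w)=\langle q_w,p_w\rangle$. As $T_1$ lies at the origin, an edge $tw$ with $t\in T_1$ imposes the condition $\langle q_t,p_w\rangle=\sigma(w)$. The three edges at the vertex $t$ for a triple $(i,j,l)$ therefore say that $q_t=(\sigma(a_i),\sigma(b_j))$ and
\begin{equation}\label{eq:triple}
\sigma(b_j)=s_l\,\sigma(a_i)+\sigma(v_l)/y_l.
\end{equation}
For $t=o$ this gives $\sigma(a_0)=\sigma(b_0)=\sigma(v_0)=0$. The triples $(i,i,0)$ then say that $\sigma(b_i)=s_0\,\sigma(a_i)$. On putting $u_i=\sigma(a_i)$ and $\gamma_l=\sigma(v_l)/(s_0y_l)$, the remaining equations (\ref{eq:triple}) become exactly the equations (\ref{eq:affine}) of the model.

Thus the motions of $(G_0,p)$ with $q_o=q_g=0$ correspond bijectively to the solutions of the model, and so to the vectors $(u_1,\ldots,u_n)\in\R^n$. The edge $e_i$ imposes the further condition $u_{n+i}=0$, which is the $i$th row of $A(u_1,\ldots,u_n)^\top=0$. Hence $(V,E_0\cup\{e_i:i\in I\})$ has a space of motions of dimension $3+n-\rank A_I$, and its edge set has rank $|E_0|+\rank A_I$.
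\end{proof}

When $m=n$, the graph $G$ has $2|V|-3$ edges, and it is $\Tc$-coincident rigid if and only if $\det A\neq 0$. This completes the proof of Theorem \ref{thm:three}. \qed

\section{Closing Remarks}

\subsection{Many small sets}
The sets constructed in Theorem \ref{thm:universal} grow with $A$. Theorem \ref{thm:three} therefore leaves open the case of an arbitrary number of coincident pairs. We do not know whether rigidity has a good characterisation in that case.

\subsection{Higher dimensions}
Guler and Jackson \cite[Section 5.2]{GJ} used $K_{5,5}$ to show that Theorem \ref{thm:old} fails in $\R^3$ even for $|T|=2$, so Theorem \ref{thm:one}(b) fails there too. In our proof the dimension enters through (\ref{eq:edge}). The velocities of the ends of an edge determine an infinitesimal isometry of the plane, whereas in $\R^3$ they do so only up to a rotation about the edge.

\end{document}
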